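\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rmrk}[theorem]{Remark}
\newenvironment{remark}{\begin{rmrk}\em}{\end{rmrk}}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ba}{\mathcal{A}}
\newcommand{\bs}{\mathcal{S}}
\newcommand{\proof}{\noindent\textsc{Proof.} }
\newcommand{\qed}{\hfill{\small Q.E.D.}\par\medskip}

\begin{document}

\title{\textbf{A short proof of the Birkhoff theorem for global observables}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Lenci and Munday proved that, in a conservative ergodic system with an
  infinite invariant measure, the Birkhoff averages of a bounded
  observable converge almost everywhere to a constant, provided the
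  observable has an ``approximate partial averaging'' property. We obtain
  their theorem by integrating one elementary inequality. The proof does
  not decompose orbits into excursions and does not quote any ergodic
  theorem or maximal inequality. It also shows that conservativity can be
  dispensed with, and that the averaging property, for a suitable
  reference set, is equivalent to almost uniform convergence.
\end{abstract}

\bigskip
\noindent\textbf{When the invariant measure of an ergodic system is
infinite, the time averages of a bounded observable may oscillate forever.
They do converge if, for each prescribed accuracy, the average over some
fixed time window is close to a given constant outside a region of finite
measure. This note gives a brief reason. The initial conditions for which
the long-time averages stray from that constant must then also have finite
measure. They form an invariant set, and in such a system an invariant set
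of finite measure is null.}

\section{Introduction}
\label{sec-intro}

For an ergodic map of a probability space, Birkhoff's Theorem identifies
the time average of an integrable function with its integral. If the
invariant measure is infinite, the time averages of integrable functions
all vanish, while those of bounded functions need not exist. This led
Lenci and Munday \cite{lm} to look for classes of bounded functions, or
\emph{global observables}, whose time average exists and is almost
everywhere constant. Their main result \cite[Thm.~2.5]{lm} provides such a
class. Roughly, it consists of the observables whose averages over a fixed
number of steps are nearly constant at all points that take a long time to
reach a reference set.

The proof in \cite{lm}, which is the only one known to us, has two parts.
The observable is first cut off near the reference set. Each orbit is then
divided into alternating excursions, and the distant excursions into
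blocks and remainders, whose contributions are estimated according to
where the orbit is stopped. In the second part, the piece that was cut off
is handled by the ergodic theorem for integrable functions, which is
quoted as a consequence of Hopf's Ratio Ergodic Theorem.

In Section \ref{sec-main} we replace both parts with the single inequality
(\ref{key}). It is a consequence of the triangle inequality, and the
theorem follows upon integrating it. Only basic measure theory is assumed.
In Section \ref{sec-disc}, which is not needed for the proof, we use the
same estimate to describe exactly which observables the theorem covers.

The devices we use are classical. Comparing a running maximum with its
translate and then integrating is the idea of Garsia's proof of the
Maximal Ergodic Theorem \cite{g}. Cutting a sum into blocks of one fixed
length is familiar from proofs of the Subadditive Ergodic Theorem
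\cite{kw,ab}. Going straight from a maximal estimate to the invariant
upper limit of the averages is also standard, see for example \cite{kp}.
Our contribution is to notice that Garsia's argument, applied to the
moduli of the Birkhoff sums along the multiples of the block length,
proves the whole theorem of Lenci and Munday at once.

Let us also mention some neighboring results. Dolgopyat, Lenci and
N\'andori \cite{dln} study laws of large numbers for global observables of
random walks. Bonanno and Schindler \cite{bs} find almost sure asymptotics
for Birkhoff sums of non-integrable observables, under mixing assumptions
on an induced map. Chilin and Litvinov \cite[Thm.~3.1]{cl} prove almost
uniform convergence of the averages of any Dunford--Schwartz operator for
those $f \in L^1 + L^\infty$ such that $\{|f|>\eps\}$ has finite measure
for all $\eps>0$. This corresponds to the case $N=1$, $f^*=0$ of
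condition (F) below.

\section{Setup and main theorem}
\label{sec-main}

Throughout, $(X,\mu)$ is a $\sigma$-finite measure space with
$\mu(X)=\infty$, and $T: X \to X$ is a measure-preserving map, not
necessarily invertible. We assume that $T$ is ergodic: if $T^{-1}A = A$
mod $\mu$, then $A$ or its complement is null. For $f: X \to \C$ and
$n \ge 1$ we write
\begin{equation}
  \bs_n f := \sum_{j=0}^{n-1} f \circ T^j, \qquad
  \ba_n f := \frac{\bs_n f}{n},
\end{equation}
and we put $\bs_0 f := 0$. Our hypothesis on an observable
$f \in L^\infty(X,\mu)$ and a number $f^* \in \C$ is the following.
\begin{itemize}
\item[(F)] For every $\eps>0$ there is $N \ge 1$ such that
  $\mu\{ |\ba_N f - f^*| > \eps \} < \infty$.
\end{itemize}

In \cite{lm} the map is also conservative, so that almost every point of a
measurable set returns to it. One fixes a set $L_0$ with
$0<\mu(L_0)<\infty$ and lets $L_k$ be the set of points that first visit
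$L_0$ at time $k$. The hypothesis there is:
\begin{itemize}
\item[(LM)] For every $\eps>0$ there are $N \ge 1$ and $K \ge 0$ such that
  $|\ba_N f - f^*| \le \eps$ on $\bigcup_{k \ge K} L_k$.
\end{itemize}
This implies (F). Indeed, $W := \bigcup_{k \ge 0} L_k$ differs from
$T^{-1}W$ only by the points of $L_0$ that never return, so $W = X$ mod
$\mu$ by conservativity and ergodicity. As $L_k \subseteq T^{-k}L_0$, the
set in (F) has measure at most $\sum_{k<K} \mu(L_k) \le K\mu(L_0)$. Hence
the next statement contains \cite[Thm.~2.5]{lm}.

\begin{theorem} \label{thm}
  Let $T$ be an ergodic map preserving the infinite measure $\mu$. If
  $f \in L^\infty(X,\mu)$ and $f^* \in \C$ satisfy \textup{(F)}, in
  particular if $T$ is conservative and they satisfy \textup{(LM)}, then
  $\ba_n f \to f^*$ almost everywhere.
\end{theorem}

\proof After subtracting $f^*$, rescaling, and changing $f$ on a null set,
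we may assume that $f^*=0$ and $|f| \le 1$ everywhere. Fix $\eps>0$, and
choose $N$ so that $E := \{ |\ba_N f| > \eps \}$ has finite measure. Then
$|\ba_N f| \le \eps + 1_E$. Define
\begin{equation}
  u_n := \max_{0 \le k \le n}
  \left( \frac{|\bs_{kN} f|}{N} - 2\eps k \right).
\end{equation}
The term $k=0$ gives $u_n \ge 0$. Since
\begin{equation} \label{blocks}
  \frac{\bs_{kN} f}{N} = \sum_{j=0}^{k-1} (\ba_N f) \circ T^{jN},
\end{equation}
the function $u_n$ is at most $n$ and vanishes outside the finite-measure
set $\bigcup_{j<n} T^{-jN}E$. So it is integrable. We claim that
\begin{equation} \label{key}
  u_n + \eps \, 1_{\{u_n>0\}} \le 1_E + u_n \circ T^N .
\end{equation}
Where $u_n=0$ this is clear. Where $u_n>0$, the maximum is attained at
some $k \ge 1$, and separating the first term of (\ref{blocks}) from the
others gives
\begin{displaymath}
  u_n \le |\ba_N f| - 2\eps +
  \left( \frac{|\bs_{(k-1)N} f|}{N} - 2\eps(k-1) \right) \circ T^N
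  \le 1_E - \eps + u_n \circ T^N ,
\end{displaymath}
as claimed.

Now integrate (\ref{key}). The integrals of $u_n$ and $u_n \circ T^N$ are
finite and equal, so $\eps\,\mu\{u_n>0\} \le \mu(E)$. The sets $\{u_n>0\}$
increase with $n$, hence their union $B$ has measure at most
$\mu(E)/\eps$. Outside $B$ we have $|\bs_{kN} f| \le 2\eps kN$ for all
$k \ge 0$. Writing $m = kN + r$ with $0 \le r < N$, we obtain
\begin{equation} \label{unif}
  |\ba_m f| \le 2\eps + \frac{N}{m}
  \quad \mbox{on } X \setminus B, \mbox{ for all } m \ge 1 .
\end{equation}
Thus the set $\{ \limsup_m |\ba_m f| > 2\eps \}$ lies in $B$ and has
finite measure. It is invariant, because
$|(\ba_m f) \circ T - \ba_m f| \le 2/m$. As $T$ is ergodic and
$\mu(X)=\infty$, it is null. Taking $\eps = 1, \frac12, \frac13, \ldots$
finishes the proof.
\qed

\begin{remark}
  The case $f = 1_{L_0}$, $f^*=0$, $N=K=1$ of \cite[Thm.~2.5]{lm} says
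  that almost every orbit visits a given finite-measure set with frequency
  zero. Every proof of the theorem must therefore establish this fact or
  quote it. It is established above, whereas \cite{lm} quotes it. If one
  is willing to quote it too, the rest of the proof reduces to one line:
  by (\ref{blocks}), for all $m \ge 1$,
  \begin{equation}
    |\ba_m f| \le \eps + N \ba_m 1_E + \frac{N}{m} .
  \end{equation}
  In either version the excursions disappear for the same reason. The
  hypothesis controls a whole block of length $N$ in terms of its first
  point, so the blocks need not be realigned when the orbit comes back to
  $L_0$.
\end{remark}

\section{A converse and discussion}
\label{sec-disc}

Lenci and Munday observe in \cite[Sect.~4]{lm} that their hypothesis is
rather close to their conclusion. Estimate (\ref{unif}) lets us say how
close. Recall that a sequence of functions converges \emph{almost
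uniformly} if, for every $\delta>0$, it converges uniformly outside some
set of measure at most $\delta$. In infinite measure this is stronger than
convergence almost everywhere.

\begin{proposition} \label{prop}
  Let $T$ be an ergodic map preserving the infinite measure $\mu$, and let
  $f \in L^\infty(X,\mu)$, $f^* \in \C$. Then \textup{(F)} holds if and
  only if $\ba_n f \to f^*$ almost uniformly. If $T$ is conservative, both
  are equivalent to the validity of \textup{(LM)} for some $L_0$.
\end{proposition}

\proof Assume (F) and normalize $f$ as in the proof of Theorem \ref{thm}.
For $\eps>0$, the sets
\begin{equation}
  D_m(\eps) := \Big\{ \sup_{n \ge m} |\ba_n f| > 3\eps \Big\}
\end{equation}
decrease to a null set as $m \to \infty$, by the theorem. By (\ref{unif})
they have finite measure once $m \ge N/\eps$, so $\mu(D_m(\eps)) \to 0$.
We conclude by Egorov's argument (see \cite{l} for its general form in
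infinite measure). Given $\delta>0$, choose $m_j$ with
$\mu(D_{m_j}(1/j)) \le 2^{-j}\delta$ for each $j \ge 1$. The union of
these sets has measure at most $\delta$, and $\ba_n f \to 0$ uniformly on
its complement.

Conversely, suppose that $\ba_n f \to f^*$ uniformly outside a set of
finite measure. Then (F) is immediate. If $T$ is conservative, enlarge
that set, if necessary, to one of positive finite measure and call it
$L_0$. Then (LM) holds with $K=1$. That (LM) implies (F) was shown in
Section \ref{sec-main}.
\qed

The proposition also marks the limits of Theorem \ref{thm}. Consider the
$\alpha$-Farey maps $T_\beta$ of $\R^+$ and the observables
$f(x) = e^{2\pi i \omega x}$, $\omega \ne 0$, for which
\cite[Prop.~3.1]{lm} gives $\ba_n f \to 0$ Lebesgue-almost everywhere when
$0<\beta<1/2$. Since $T_\beta(x) - x \to 0$ as $x \to \infty$, we have
$|\ba_N f(x)| \to 1$ as $x \to \infty$ for each fixed $N$. So (F) fails,
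and the convergence in that example is not almost uniform. In particular,
no choice of $L_0$ brings the example within the scope of the theorem.

\begin{thebibliography}{DLN}

\bibitem[AB]{ab} \textsc{A.~Avila and J.~Bochi}, \emph{On the subadditive
  ergodic theorem}, unpublished note.

\bibitem[BS]{bs} \textsc{C.~Bonanno and T.~I.~Schindler}, \emph{Almost
  sure asymptotic behaviour of Birkhoff sums for infinite
  measure-preserving dynamical systems}, arXiv:2104.10458.

\bibitem[CL]{cl} \textsc{V.~Chilin and S.~Litvinov}, \emph{Almost uniform
  and strong convergences in ergodic theorems for symmetric spaces},
  arXiv:1802.06932.

\bibitem[DLN]{dln} \textsc{D.~Dolgopyat, M.~Lenci and P.~N\'andori},
  \emph{Global observables for random walks: law of large numbers},
  arXiv:1902.11071.

\bibitem[G]{g} \textsc{A.~M.~Garsia}, \emph{A simple proof of E.~Hopf's
  maximal ergodic theorem}, J.\ Math.\ Mech.\ \textbf{14} (1965),
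  381--382.

\bibitem[KW]{kw} \textsc{Y.~Katznelson and B.~Weiss}, \emph{A simple proof
  of some ergodic theorems}, Israel J.\ Math.\ \textbf{42} (1982),
  291--296.

\bibitem[KP]{kp} \textsc{M.~Keane and K.~Petersen}, \emph{Easy and nearly
  simultaneous proofs of the Ergodic Theorem and Maximal Ergodic Theorem},
  IMS Lecture Notes Monogr.\ Ser.\ \textbf{48} (2006), 248--251.

\bibitem[LM18]{lm} \textsc{M.~Lenci and S.~Munday}, \emph{Pointwise
  convergence of Birkhoff averages for global observables}, Chaos
  \textbf{28} (2018), 083111; arXiv:1804.05359.

\bibitem[L]{l} \textsc{S.~Litvinov}, \emph{On Egorov's theorem for
  infinite measure}, arXiv:2309.08608.

\end{thebibliography}

\end{document}
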